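\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\hk}{\mathsf p}
\newcommand{\eqd}{\stackrel{d}{=}}

\title[A pathwise duality for half-space SPDEs]{A pathwise duality between boundary conditions for half-space SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parekh proved an equality in distribution, at one time and one point, between a Robin and a Dirichlet solution of the half-space stochastic heat equation. We show that it is the boundary value of an almost sure identity. Adding the second spatial derivative of a stationary KPZ solution to the noise produces another white noise, and an explicit formula expresses the Robin solution for the new noise through the Dirichlet solution for the old one. The formula holds simultaneously at all times, at all points, and for all initial data. A companion formula exchanges the boundary conditions in the opposite direction. We deduce multi-time identities in law, and we prove that in the bound phase the narrow-wedge solution approaches the stationary one exponentially fast.
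\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Context}

This article is about the multiplicative-noise stochastic heat equation on a half-line, and about a transformation of its noise which changes the boundary condition. The equation is
\begin{equation}\label{SHE}
\partial_TZ=\tfrac12\partial_X^2Z+Z\xi,\qquad T,X\ge0,\tag{SHE}
\end{equation}
where $\xi$ is a space-time white noise. At the wall we impose either the Robin condition $\partial_XZ(T,0)=AZ(T,0)$, with $A\in\R$, or the Dirichlet condition $Z(T,0)=0$. The logarithm of a Robin solution is the Hopf--Cole solution of the half-space KPZ equation \cite{CS18,Par19}.

Let $Z_A$ be the Robin solution started from $\delta_0$. Let $Z_\Dir$ be the Dirichlet solution started from $e^{B_X-(A+\frac12)X}$, where $B$ is a Brownian motion independent of $\xi$. The main theorem of \cite{Par22} states that for each fixed $T>0$,
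\begin{equation}\label{parekh}
Z_A(T,0)\eqd\lim_{X\to0}\frac{Z_\Dir(T,X)}{X}.
\end{equation}
Our main result puts the two equations on one probability space and identifies their solutions everywhere. A Borel measure $\mu$ on $\R_+=[0,\infty)$ will be called \emph{admissible} if $\int e^{-cY}\mu(dY)<\infty$ for some $c$. For such a measure we set
\begin{equation}\label{K}
K_A\mu(X):=\int_{[0,X]}e^{B_X-B_Y-(A+\frac12)(X-Y)}\,\mu(dY).
\end{equation}

\begin{thm}\label{main}
Fix $A\in\R$ and put $A^*:=-1-A$. Let $\phi$ solve \eqref{SHE} with noise $\xi$, Robin parameter $A^*$, and initial data $e^{B_X-(A+\frac12)X}$. Then
\[
\hat\xi:=\xi+\partial_X^2\log\phi
\]
is a space-time white noise on $(0,\infty)^2$. Let $\hat Z_A$ be the solution with noise $\hat\xi$, Robin parameter $A$, and initial data $\mu$. Let $Z_\Dir$ be the Dirichlet solution with noise $\xi$ and initial data $K_A\mu$. Almost surely, for all admissible $\mu$, all $T>0$ and all $X\ge0$,
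\begin{equation}\label{mainid}
Z_\Dir(T,X)=\phi(T,X)\int_0^X\frac{\hat Z_A(T,Y)}{\phi(T,Y)}\,dY.
\end{equation}
In particular, almost surely,
\begin{equation}\label{wall}
\hat Z_A(T,0)=\lim_{X\to0}\frac{Z_\Dir(T,X)}{X}\qquad\text{for all }T>0.
\end{equation}
\end{thm}

Since $K_A\delta_0(X)=e^{B_X-(A+\frac12)X}$, we recover \eqref{parekh} by taking $\mu=\delta_0$ in \eqref{wall} and retaining only the law at one time. Away from the wall, \eqref{mainid} says that $Z_\Dir/\phi$ is continuously differentiable in $X$ and that $\hat Z_A=\phi\,\partial_X(Z_\Dir/\phi)$. Thus the whole Robin field can be read off from $Z_\Dir$ and $\phi$.

Let us compare this with earlier work. The identity \eqref{parekh} was obtained as a scaling limit of a parameter symmetry of the half-space log-gamma polymer \cite[Proposition 8.1]{BBC20}. From the same symmetry, Barraquand, Krajenbrink and Le Doussal \cite[Claim 4.9]{BKL20} predicted that for Brownian initial data the law of $Z(T,0)$ is unchanged when the boundary parameter and the drift are exchanged. In their Section 4.6 they also conjectured an identity relating that solution to a Dirichlet one. Gu and Tao \cite[Proposition 1.5]{GT24} proved the exchange symmetry for stationary initial data. These are statements about the law at one time and one point. Corollary \ref{laws} below gives identities of both kinds for entire processes, all real parameters, and general data. Further distributional symmetries of half-space lattice models appear in \cite{BC23,He22,DZ26,Lou26}. We are not aware of an earlier pathwise relation between the Robin and Dirichlet equations.

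The same change of noise also converts Robin solutions for $\xi$ into Dirichlet solutions for $\hat\xi$; see Theorem \ref{green}. As a result, the discrepancy between two Robin solutions with a common noise is governed by the Dirichlet equation. In the bound phase Dirichlet solutions grow more slowly than Robin ones, and this leads to our second theorem.

\begin{thm}\label{sync}
Suppose that $A^*<-\frac12$. Let $\phi$ be as above, and let $Z$ solve \eqref{SHE} with the same noise $\xi$, the same Robin parameter $A^*$, and initial data $\delta_0$. For all $L,\delta>0$,
\[
\lim_{T\to\infty}\PP\bigg(\sup_{0\le X\le L}\Big|\frac{Z(T,X)}{Z(T,0)}\cdot\frac{\phi(T,0)}{\phi(T,X)}-1\Big|>e^{-\frac12(A^*+\frac12)^2T+\delta T}\bigg)=0.
\]
Consequently $\log Z(T,\cdot)-\log Z(T,0)$ converges in law, locally uniformly, to a Brownian motion with drift $A^*+\frac12$.
\end{thm}

The last assertion is the narrow-wedge, bound-phase case of the convergence predicted in \cite[Conjecture 1.5]{BC23}, and it is recorded as an open problem in \cite{GT24}. Its analogue for the log-gamma polymer is due to Das and Zhu \cite{DZ24}. We do not prove that the exponential rate is optimal.

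We now describe the method and the ideas it borrows. For a smooth potential, the map $Z\mapsto\phi\,\partial_X(Z/\phi)$ is the classical Darboux transformation, which O'Connell and Warren \cite{OW16} used to study the multi-layer heat equation. Passing between reflection and absorption by taking distribution functions is Siegmund duality \cite{Sie76}. For white noise we carry out these operations on the stationary log-gamma polymer, where they are exact. There the transformed environment consists of Sepp\"al\"ainen's dual weights, whose independence is the Burke property of \cite{Sep12} (see also \cite{OY01}, and \cite{BKL20,BC23} for the half-space). That $\hat\xi$ is white is a form of the time-reversal symmetry of stationary KPZ, studied on an interval in \cite{GPS20,DGR25}. The scaling limit follows the chaos method of \cite{AKQ14,CSZ17}, which was adapted to the half-space in \cite{Wu20,Par22,BC23}. We need convergence jointly with the noise in two correlated environments, so we include a proof. Neither \eqref{parekh} nor the theory of Macdonald processes is used.

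\medskip
\noindent\textbf{Outline:} Section 2 states the duality for Green's functions and derives the other results from it. Section 3 proves the lattice version. Section 4 contains the regularity estimates for the continuum objects, and Section 5 takes the scaling limit. Bounds on deterministic heat kernels are in the appendix.

\section{Main Results}

Let $\hk_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. The Dirichlet and Robin heat kernels are
\begin{align*}
P^\Dir_t(x,y)&=\hk_t(x-y)-\hk_t(x+y),\\
P^A_t(x,y)&=\hk_t(x-y)+\hk_t(x+y)-2A\int_0^\infty e^{-Az}\hk_t(x+y+z)\,dz.
\end{align*}
The symbol $\bullet$ stands for a real number or for $\Dir$. We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm. Constants $C$ may change from line to line.

\begin{defn}[Green's function]\label{defG}
For $T>0$ and $X,Y\ge0$, let
\[
G_\bullet(T,X;Y):=\sum_{k\ge0}\int_{0<t_1<\dots<t_k<T}\int_{\R_+^k}F_k\;\xi(dt_1dy_1)\cdots\xi(dt_kdy_k),
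\]
where
\[
F_k:=\prod_{j=1}^{k+1}P^\bullet_{t_j-t_{j-1}}(y_j,y_{j-1}),\qquad (t_0,y_0)=(0,Y),\quad (t_{k+1},y_{k+1})=(T,X).
\]
The solution of \eqref{SHE} with admissible initial data $\mu$ is
\[
Z_\bullet[\mu](T,X):=\int G_\bullet(T,X;Y)\,\mu(dY).
\]
\end{defn}

We always use the continuous version of $G_\bullet$ given by Proposition \ref{reg}. It is nonnegative (Step 1 of Section \ref{secproof}). For data independent of the noise, $Z_\bullet[\mu]$ is the usual chaos series of the mild solution \cite{Wal86}. Functions are identified with the measures of which they are densities.

From now on $u:=A+\frac12$, so that $A^*+\frac12=-u$. We put $\phi(0,Y):=e^{B_Y-uY}$ and $\phi:=Z_{A^*}[\phi(0,\cdot)]$. Everything in this paper rests on the following theorem.

\begin{thm}\label{green}
For every $A\in\R$ the following hold.
\begin{enumerate}
\item (Stationarity) Almost surely $\phi>0$ on $(0,\infty)\times\R_+$. For each $T>0$, the process $B^T_X:=\log\phi(T,X)-\log\phi(T,0)+uX$ is a standard Brownian motion.

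\item (Dual noise) The formula
\[
\hat\xi(\psi):=\xi(\psi)+\iint\log\phi\;\partial_X^2\psi\;dX\,dT,\qquad\psi\in C_c^\infty((0,\infty)^2),
\]
defines a white noise. For each $T>0$, its restriction to $(0,T)\times(0,\infty)$ is independent of $B^T$.

\item (Duality) Let $\hat G_\bullet$ be the Green's functions of $\hat\xi$, and put
\[
\Omega_\bullet(T,X;Y):=\frac1{\phi(T,X)}\int_Y^\infty G_\bullet(T,X;Y')\,\phi(0,Y')\,dY'.
\]
Let $(\bullet,\circ)$ be either $(\Dir,A)$ or $(A^*,\Dir)$. Almost surely, for all $T>0$ and $X,Y\ge0$,
\begin{equation}\label{dual}
\Omega_\bullet(T,X;Y)-\Omega_\bullet(T,0;Y)=\phi(0,Y)\int_0^X\frac{\hat G_\circ(T,X';Y)}{\phi(T,X')}\,dX'.
\end{equation}
\end{enumerate}
\end{thm}

Item (1) is known: stationarity is part of \cite[Theorem 1.4]{BC23}, and positivity goes back to \cite{Mue91}. Our argument yields it along the way.

\begin{proof}[Proof of Theorem \ref{main}]
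Almost surely $|B_X|\le C+X$ for all $X$, with a random $C$. Hence $K_A\mu$ is admissible whenever $\mu$ is. By Tonelli's theorem,
\[
Z_\Dir[K_A\mu](T,X)=\phi(T,X)\int\frac{\Omega_\Dir(T,X;Y)}{\phi(0,Y)}\,\mu(dY).
\]
Now insert \eqref{dual} and use $\Omega_\Dir(T,0;Y)=0$. This gives \eqref{mainid}, on an event that does not depend on $\mu$. The integrand in \eqref{mainid} is continuous by Proposition \ref{reg}, so \eqref{wall} follows.
\end{proof}

In the next statement, the noise and the Brownian motions within each expression are independent, and each operator $K$ has its own Brownian motion.

\begin{cor}\label{laws}
Let $A,A'\in\R$ and let $\mu$ be admissible. Then:
\begin{enumerate}
\item $\big(Z_A[\mu](T,0)\big)_{T>0}\eqd\big(\lim_{X\to0}X^{-1}Z_\Dir[K_A\mu](T,X)\big)_{T>0}$.
\item For each $T>0$, $Z_\Dir[K_A\mu](T,\cdot)\eqd K_A\big(Z_A[\mu](T,\cdot)\big)$ as processes on $\R_+$.
\item $\big(Z_A[K_{A'}\mu](T,0)\big)_{T>0}\eqd\big(Z_{A'}[K_A\mu](T,0)\big)_{T>0}$.
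\end{enumerate}
Each identity holds jointly for any finite collection of measures $\mu$.
\end{cor}

For $\mu=\delta_0$, item (3) is the exchange of boundary parameter and drift predicted in \cite{BKL20}, now at all times jointly. Item (1), applied to $e^{B'_X-(A'+\frac12)X}$, expresses the same solution through the Dirichlet equation with initial data
\[
\int_0^Xe^{B'_Y-(A'+\frac12)Y}\,e^{B_X-B_Y-(A+\frac12)(X-Y)}\,dY.
\]

\begin{proof}
Item (1) follows from \eqref{wall}. The right side of \eqref{mainid} is $K_A$, built from $B^T$, applied to $\hat Z_A(T,\cdot)$. These two ingredients are independent by Theorem \ref{green}(2), which proves item (2).

For item (3), apply (1) conditionally on the Brownian motion in the initial data. It then suffices to show that the kernel of $K_AK_{A'}$ has a law which is symmetric in $(A,A')$. Put $W_X=B_X-(A+\frac12)X$ and $W'_X=B'_X-(A'+\frac12)X$. The processes $\sigma=\frac12(W+W')$ and $\beta=\frac12(W'-W)$ are independent. For $Y\le X$ the kernel equals
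\[
\int_Y^Xe^{W_X-W_R+W'_R-W'_Y}dR=e^{\sigma_X-\sigma_Y}e^{-\beta_X-\beta_Y}(I_X-I_Y),\qquad I_X:=\int_0^Xe^{2\beta_R}dR.
\]
Let $\zeta=e^{-\beta}I$. Since $(1/I)'=-\zeta^{-2}$, the kernel is $e^{\sigma_X-\sigma_Y}\zeta_X\zeta_Y\int_Y^X\zeta_R^{-2}dR$ for $Y>0$, and it is $e^{\sigma_X}\zeta_X$ for $Y=0$. Exchanging $A$ and $A'$ preserves the law of $\sigma$ and reverses the drift of $\beta$. By a theorem of Matsumoto and Yor \cite{MY00}, the law of the process $e^{-\beta_X}\int_0^Xe^{2\beta_R}dR$ is unchanged when the drift of the Brownian motion $\beta$ is reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sync}]
Here $u>0$. We quote two results.
\begin{enumerate}
\item[(a)] One has $\E\log\phi(T,0)=(\frac{u^2}2-\frac1{24})T$ and $\operatorname{Var}\log\phi(T,0)\le uT+C$ \cite[Theorems 1.2 and 1.4]{GT24}.
\item[(b)] The variable $T^{-1/3}\big(\log G_{-1/2}(T,0;0)+\frac T{24}\big)$ converges in law as $T\to\infty$ (\cite[Theorem 1.1]{Par19}, building on \cite{BBCW18}).
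\end{enumerate}
Write $G=G_{A^*}$ and $\mathcal R_T(X)=G(T,X;0)/\phi(T,X)$. We have
\[
1-\Omega_{A^*}(T,X;Y)=\frac1{\phi(T,X)}\int_0^YG(T,X;Y')\phi(0,Y')\,dY'.
\]
Divide \eqref{dual} for the pair $(A^*,\Dir)$ by $Y$ and let $Y\downarrow0$. This gives
\begin{equation}\label{gap}
\mathcal R_T(0)-\mathcal R_T(X)=\lim_{Y\downarrow0}\frac1Y\int_0^X\frac{\hat G_\Dir(T,X';Y)}{\phi(T,X')}\,dX'\ \ge0.
\end{equation}

We first show that $\mathcal R_T(0)>0$ and that $1/\mathcal R_T(0)$ is tight. Let $\phi'$ be an independent copy of $\phi(0,\cdot)$. By Proposition \ref{reg}(3),
\[
\big(\phi(T,0),\,G(T,0;0)\big)\eqd\Big(\int_0^\infty G(T,X;0)\phi'(X)\,dX,\ G(T,0;0)\Big).
\]
By \eqref{gap}, the integral is at most $G(T,0;0)\int_0^\infty e^{B^T_X-uX}\phi'(X)\,dX$. This last integral is finite because $u>0$, and its law does not depend on $T$. Since $\phi(T,0)>0$, both claims follow.

Next let $N_T:=\limsup_{Y\downarrow0}Y^{-1}\int_0^L\hat G_\Dir(T,X;Y)\,dX$. By Proposition \ref{reg}(3), it has the same law as
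\[
\limsup_{Y\downarrow0}\frac1Y\int_0^LG_\Dir(T,Y;X)\,dX\ \le\ e^{\max_{[0,L]}|B|}\ \lim_{Y\downarrow0}\frac{Z_\Dir[e^B](T,Y)}Y.
\]
By Corollary \ref{laws}(1) with parameter $-\frac12$, the last limit is distributed as $G_{-1/2}(T,0;0)$. So (b) gives $\PP(N_T>e^{-T/24+\delta T/3})\to0$.

Finally, \eqref{gap} shows that for all $X\le L$,
\[
0\le1-\frac{\mathcal R_T(X)}{\mathcal R_T(0)}\le\frac{N_T}{\phi(T,0)}\cdot\frac1{\mathcal R_T(0)}\cdot\max_{X'\le L}e^{uX'-B^T_{X'}}.
\]
The last two factors are tight. By (a), $\phi(T,0)\ge e^{(u^2/2-1/24-\delta/3)T}$ with probability tending to one. This proves the estimate, and the convergence in law follows from Theorem \ref{green}(1).
\end{proof}

It remains to prove Theorem \ref{green}. The following calculation is only motivation. Suppose $Z$ and $\phi>0$ solve the heat equation with a smooth potential $V$. Then $\hat Z=\partial_XZ-Z\,\partial_X\log\phi$ solves it with potential $V+\partial_X^2\log\phi$. If $\phi$ has Robin parameter $A^*$ and $Z$ vanishes at the wall, then $\hat Z$ has Robin parameter $-A^*$. If instead $Z$ also has parameter $A^*$, then $\hat Z$ vanishes at the wall. For white noise these products are undefined, and the answer changes: the new parameter is $-1-A^*$. The lattice model below accounts for this shift exactly.

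\section{The stationary polymer and its dual environment}

Fix a small $\eps>0$. Let $\mathbb L$ and $\hat{\mathbb L}$ be the sets of $(n,x)\in\Z_{\ge0}^2$ with $n+x$ even and odd, respectively. Gamma variables have unit scale.

\begin{defn}
An \emph{environment of type $A$} on either lattice is an independent family $(w(n,x))_{n\ge1}$ such that
\[
\frac1{\eps\,w(n,x)}\sim\begin{cases}\Gam(2\eps^{-1}+1),&x\ge1,\\ \Gam(\eps^{-1}+A+1),&x=0.\end{cases}
\]
Its \emph{Dirichlet version} is obtained by replacing each $w(n,0)$ with $0$. A \emph{solution} in an environment is a function $z$ on the lattice satisfying
\begin{equation}\label{rec}
z(n,x)=w(n,x)\big[z(n-1,x-1)+z(n-1,x+1)\big],\qquad n\ge1,
\end{equation}
with the convention $z(\cdot,-1)=0$.
\end{defn}

Put $a=\eps^{-1}+A^*+1$ and $b=\eps^{-1}+A+1$. The relation $A+A^*=-1$ says precisely that $a+b$ is the bulk parameter $2\eps^{-1}+1$.

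Let $w$ be an environment of type $A^*$ on $\mathbb L$. For a positive solution $f$ in $w$, and for $(n,x)\in\hat{\mathbb L}$ with $x\ge1$, define
\[
r(n,x):=\frac{f(n,x-1)}{f(n,x-1)+f(n,x+1)},\qquad H(n,x):=\Big(\frac1{f(n,x-1)}+\frac1{f(n,x+1)}\Big)^{-1}.
\]
For odd $n$ let $H(n,0):=f(n,1)$. We specify $f$ by requiring that $f(0,0)=1$ and that the $r(0,x)$ be i.i.d.\ $\mathrm{Beta}(b,a)$, independent of $w$. The \emph{dual environment} is
\[
\hat w(n,x):=\frac{H(n,x)}{f(n-1,x)},\qquad(n,x)\in\hat{\mathbb L},\ n\ge1.
\]
For $x\ge1$, the recursion at $(n+1,x)$ turns this into
\begin{equation}\label{ww}
\hat w(n,x)=w(n+1,x)\,\frac{f(n,x-1)f(n,x+1)}{f(n+1,x)f(n-1,x)}.
\end{equation}

The next proposition is the Burke property of \cite{Sep12} in our coordinates.

\begin{prop}\label{burke}
The family $\hat w$ is an environment of type $A$ on $\hat{\mathbb L}$. For every $n$, the variables $r(n,\cdot)$ are i.i.d.\ $\mathrm{Beta}(b,a)$ and independent of $(\hat w(m,\cdot))_{m\le n}$.
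\end{prop}

\begin{proof}
We use the following standard fact in both directions. Two variables $U\sim\Gam(b)$ and $V\sim\Gam(a)$ are independent if and only if $U+V$ and $U/(U+V)$ are independent with laws $\Gam(a+b)$ and $\mathrm{Beta}(b,a)$.

Assume the statement up to time $n-1$. For $(n,x)\in\mathbb L$, put
\[
U(x)=\frac{f(n-1,x-1)}{\eps f(n,x)}\quad(x\ge1),\qquad V(x)=\frac{f(n-1,x+1)}{\eps f(n,x)}\quad(x\ge0).
\]
By \eqref{rec}, for $x\ge1$ we have
\[
U(x)=\frac{r(n-1,x)}{\eps w(n,x)},\qquad V(x)=\frac{1-r(n-1,x)}{\eps w(n,x)},
\]
and $V(0)=1/(\eps w(n,0))$. Hence all the $U$'s and $V$'s are independent, with laws $\Gam(b)$ and $\Gam(a)$ respectively. They are also independent of the earlier dual weights.

For $(n,x)\in\hat{\mathbb L}$ with $x\ge1$, the definitions give
\[
\frac1{\eps\hat w(n,x)}=U(x+1)+V(x-1),\qquad r(n,x)=\frac{U(x+1)}{U(x+1)+V(x-1)}.
\]
For odd $n$ we also have $1/(\eps\hat w(n,0))=U(1)$. Each $U$ and each $V$ belongs to exactly one site of $\hat{\mathbb L}$ in these formulas, so the statement holds at time $n$.
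\end{proof}

We record two consequences. First, for even $n$ the field $f(n+\cdot,\cdot)/f(n,0)$ has the law of $f$. Second, at every time the quotients $f(n,x+2)/f(n,x)$ are i.i.d., each distributed as $V/U$. Since $\E(V/U)^{\pm4}=1+O(\eps)$,
\begin{equation}\label{ratio}
\|f(n,x')/f(n,x)\|_4\le e^{C\eps|x-x'|}.
\end{equation}

The following deterministic statement is the lattice form of \eqref{dual}.

\begin{prop}\label{darboux}
Consider the following two cases.
\begin{enumerate}
\item[(D)] $z$ is a solution in the Dirichlet version of $w$, and $z(0,0)=0$.
\item[(R)] $z$ is a solution in $w$.
\end{enumerate}
Let $\omega=z/f$. On $\hat{\mathbb L}$ define
\[
\hat z(n,x):=H(n,x)\big[\omega(n,x+1)-\omega(n,x-1)\big],\qquad x\ge1.
\]
For odd $n$, set $\hat z(n,0):=z(n,1)$ in case (D) and $\hat z(n,0):=0$ in case (R). Then $\hat z$ is a solution in $\hat w$ in case (D), and a solution in the Dirichlet version of $\hat w$ in case (R).
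\end{prop}

\begin{proof}
Let $(n,y)\in\mathbb L$ with $n,y\ge1$. By \eqref{rec}, $\omega(n,y)$ is the average of $\omega(n-1,y\pm1)$ with weights proportional to $f(n-1,y\pm1)$. Therefore
\begin{align}
\omega(n,y)-\omega(n-1,y-1)&=\hat z(n-1,y)/f(n-1,y-1),\label{i}\\
\omega(n-1,y+1)-\omega(n,y)&=\hat z(n-1,y)/f(n-1,y+1).\label{ii}
\end{align}
Equation \eqref{ii} remains true at $y=0$. Indeed, $\omega(n,0)=0$ in case (D), and $\omega(n,0)=\omega(n-1,1)$ in case (R).

Now let $(n,x)\in\hat{\mathbb L}$ with $n,x\ge1$. Adding \eqref{i} at $y=x+1$ to \eqref{ii} at $y=x-1$ gives
\[
\omega(n,x+1)-\omega(n,x-1)=\frac{\hat z(n-1,x-1)+\hat z(n-1,x+1)}{f(n-1,x)}.
\]
Multiplication by $H(n,x)$ yields \eqref{rec} for $\hat z$ and $\hat w$.

At $x=0$ there is nothing to prove in case (R). In case (D), use \eqref{i} at $y=1$ together with $\omega(n-1,0)=0$. After multiplication by $f(n,1)$ this reads $\hat z(n,0)=\hat w(n,0)\hat z(n-1,1)$.
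\end{proof}

\section{Regularity of the Green's functions}

The estimates of this section are of a standard kind. We will use the formula
\begin{equation}\label{dirint}
\int_{0<t_1<\dots<t_k<T}\prod_{j=1}^{k+1}(t_j-t_{j-1})^{s_j-1}\,dt=T^{s-1}\frac{\prod_j\Gamma(s_j)}{\Gamma(s)},\qquad s=\sum_js_j,
\end{equation}
where $s_j>0$, $t_0=0$ and $t_{k+1}=T$.

\begin{prop}\label{reg}
Let $\tau>0$ and $p\ge2$.
\begin{enumerate}
\item For $T\le\tau$, $\|G_\bullet(T,X;Y)-P^\bullet_T(X,Y)\|_p\le CT^{1/4}\hk_{2T}(X-Y)$.
\item $G_\bullet$ has a continuous version on $(0,\infty)\times\R_+^2$. Almost surely, for every $c>0$ and every compact $\mathcal C\subset(0,\infty)\times\R_+$, the function $e^{cY}G_\bullet(T,X;Y)$ is bounded on $\mathcal C\times\R_+$.
\item For fixed $T$, the fields $(G_\bullet(T,X;Y))_{X,Y}$ and $(G_\bullet(T,Y;X))_{X,Y}$ have the same law.
\end{enumerate}
\end{prop}

\begin{proof}
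Note that $\hk_{2t}^2$ is a constant multiple of $t^{-1/2}\hk_t$. By \eqref{A1}, the semigroup property of $\hk$, and \eqref{dirint},
\[
\|F_k\|_{L^2}^2\le\frac{C^{k+1}T^{(k-1)/2}\,\hk_T(X-Y)}{\Gamma(\frac{k+1}2)}\le\frac{C^{k+1}T^{k/2}\,\hk_{2T}(X-Y)^2}{\Gamma(\frac{k+1}2)}.
\]
On the $k$th Wiener chaos, hypercontractivity gives $\|\cdot\|_p\le(p-1)^{k/2}\|\cdot\|_2$. Summing over $k\ge1$ proves (1).

For (2) we may take $\mathcal C$ to be a rectangle. Consider two points of $\mathcal C\times[m,m+1]$, and let $d=|T-T'|^{1/2}+|X-X'|+|Y-Y'|$. For $k\ge1$, changing $Y$ affects only the first factor of $F_k$, and changing $(T,X)$ affects only the last. Apply \eqref{A2} to that factor and repeat the preceding computation, now with one exponent $s_j$ equal to $\frac14$. The squared $L^2$ norm of the increment of $F_k$ is then at most
\[
C^{k+1}d^{1/2}e^{-m^2/C}\big/\,\Gamma(\tfrac k2+\tfrac14).
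\]
For $k=0$ the same bound follows directly from \eqref{A2}. Hence the increment of $G_\bullet$ has $L^p$ norm at most $Cd^{1/4}e^{-m^2/C}$. For large $p$, Kolmogorov's theorem gives a continuous version with
\[
\Big\|\sup_{\mathcal C\times[m,m+1]}|G_\bullet|\Big\|_p\le Ce^{-m^2/C}.
\]
Multiplying by $e^{c(m+1)}$ and summing over $m$ proves (2).

For (3), replace $\xi(t,y)$ by $\xi(T-t,y)$ and use the symmetry of $P^\bullet_t$.
\end{proof}

By item (2), $Z_\bullet[\mu]$ is finite and continuous on $(0,\infty)\times\R_+$ for all admissible $\mu$ at once. In particular this applies to $\phi$.

\begin{lem}\label{short}
For $p\ge2$, $X\le L$ and $0<\delta\le1$,
\[
\PP\big(|\phi(\delta,X)-\phi(0,X)|\ge\delta^{1/8}\phi(0,X)\big)\le C\delta^{p/8}.
\]
The same bound holds with $\phi(0,X+\delta)$ in place of $\phi(\delta,X)$.
\end{lem}

\begin{proof}
We have $\|\phi(0,Y)-\phi(0,X)\|_{2p}\le C|X-Y|^{1/2}e^{CY}$ and $\int_0^\infty P^{A^*}_\delta(X,Y)\,dY=1+O(\delta^{1/2})$. Together with \eqref{A1} and Proposition \ref{reg}(1), these give
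\[
\|\phi(\delta,X)-\phi(0,X)\|_{2p}\le C\delta^{1/4}.
\]
The moments of $1/\phi(0,X)$ are bounded for $X\le L$. Both claims now follow from the Cauchy--Schwarz and Markov inequalities.
\end{proof}

\section{Convergence of the partition functions}

We let $\eps\to0$ along a sequence. The lattice point $(n,x)$ corresponds to $(\eps^2n,\eps x)$, and we attach to it the cell $(\eps^2(n-1),\eps^2n]\times[\eps x,\eps(x+2))$, of area $2\eps^3$. In this way lattice functions are regarded as step functions. Test functions $\psi$ belong to $C_c^\infty((0,\infty)^2)$, and we write $\psi_{n,x}=\psi(\eps^2n,\eps x)$.

\subsection{Convergence jointly with the noise}

In this subsection $w$ is an environment of any fixed type $A$, on either lattice. Put $\eta=w/\E w-1$. For $x\ge1$ we have $\E w=\frac12$ and $\E\eta^2=\eps/(2-\eps)$. For $x=0$ we have $\E w=(1+A\eps)^{-1}$. At all sites $\E\eta^4\le C\eps^2$. By Lyapunov's central limit theorem,
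\[
\xi^\eps(\psi):=2\eps\sum_{n,x}\eta(n,x)\psi_{n,x}
\]
converges to a white noise in finite-dimensional distributions.

Let $g_A(n,x;y)$ be the solution in $w$ with initial data $(2\eps)^{-1}1_{\{x=y\}}$. For $y\ge1$, let $g_\Dir(n,x;y)$ be the corresponding solution in the Dirichlet version of $w$.

\begin{prop}\label{conv}
Let $\bullet\in\{A,\Dir\}$. For $\eps^2n$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{gbound}
\|g_\bullet(n,x;y)\|_2\le Ce^{-\eps^2(x-y)^2/C}.
\end{equation}
Suppose in addition that the environments and a white noise $\xi$ are defined on one probability space, and that $\xi^\eps(\psi)\to\xi(\psi)$ in probability for every $\psi$. Then $g_\bullet(n,x;y)\to G_\bullet(T,X;Y)$ in probability, for any lattice points with $(\eps^2n,\eps x,\eps y)\to(T,X,Y)$, where $T,Y>0$ and $X\ge0$.
\end{prop}

\begin{proof}
Let $Q_m$ be the rescaled mean kernel of Lemma \ref{disc}. In the Dirichlet case, all intermediate space variables below are restricted to be at least $1$. Expanding the product of the factors $1+\eta$ along each path gives $g_\bullet=(1+\eta(n,x))\sum_{k\ge0}g_k$, where
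\[
g_k=\sum_{0<n_1<\dots<n_k<n}\ \sum_{y_1,\dots,y_k}F_k^\eps\prod_{j=1}^k2\eps\,\eta(n_j,y_j),\qquad F_k^\eps=\prod_{j=1}^{k+1}Q_{n_j-n_{j-1}}(y_j,y_{j-1}).
\]
Here $(n_0,y_0)=(0,y)$ and $(n_{k+1},y_{k+1})=(n,x)$. The prefactor $1+\eta(n,x)$ is independent of the sum and tends to $1$ in $L^2$. The $g_k$ are orthogonal. For any kernel $F$ on tuples with increasing times,
\begin{equation}\label{iso}
\E\Big(\sum F\prod_{j=1}^k2\eps\,\eta(n_j,y_j)\Big)^2\le C^k\|F\|_{L^2}^2.
\end{equation}

We have $0\le Q_m\le C(\eps^2m)^{-1/2}$. Use this on one copy of each factor in $(F_k^\eps)^2$, and use the semigroup property on the other copy. The result is
\begin{equation}\label{spacesum}
(2\eps)^k\sum_{y_1,\dots,y_k}(F_k^\eps)^2\le C^{k+1}Q_n(x,y)\prod_{j=1}^{k+1}\big(\eps^2(n_j-n_{j-1})\big)^{-1/2}.
\end{equation}
On the corresponding cells, $t_j-t_{j-1}\le2\eps^2(n_j-n_{j-1})$. So \eqref{dirint} gives
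\[
\E g_k^2\le C^{k+1}Q_n(x,y)\big/\,\Gamma(\tfrac{k+1}2).
\]
This proves \eqref{gbound}. It also reduces the second claim to the convergence of each $g_k$ to the $k$th term in Definition \ref{defG}. The case $k=0$ is Lemma \ref{disc}.

Fix $k\ge1$. By Lemma \ref{disc}, $F_k^\eps\to F_k$ almost everywhere. On the set where all time gaps exceed $\delta$, the Gaussian bound in that lemma gives convergence in $L^2$. By \eqref{spacesum}, the $L^2$ norm of $F_k^\eps$ on the complementary set tends to zero as $\eps\to0$ and then $\delta\to0$. Hence $F_k^\eps\to F_k$ in $L^2$.

Now approximate $F_k$ in $L^2$ by a finite linear combination of products $\psi_1\otimes\dots\otimes\psi_k$, where the time supports of the $\psi_j$ are disjoint, ordered, and contained in $(0,T)$. For such a product the discrete multiple sum equals $\prod_j\xi^\eps(\psi_j)$ when $\eps$ is small. This converges in probability to $\prod_j\xi(\psi_j)$, which is the corresponding iterated integral. The approximation errors are controlled by \eqref{iso} and by the It\^o isometry.
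\end{proof}

\subsection{Proof of Theorem \ref{green}}\label{secproof}

We return to the objects $w,f,H,\hat w$ of Section 3. Let $\xi^\eps,g_\bullet$ be built from $w$, and let $\hat\xi^\eps,\hat g_\bullet$ be built from $\hat w$. We will use the following combination of uniform integrability and dominated convergence.
\begin{itemize}
\item[($*$)] Suppose that random functions $J^\eps(s)$ converge to $J(s)$ in probability for almost every $s$. Suppose also that $\|J^\eps(s)\|_{4/3}$ is bounded by an integrable function of $s$ not depending on $\eps$. Then $\int J^\eps\to\int J$ in $L^1(\PP)$.
\end{itemize}

\medskip
\noindent\textit{Step 1: the coupling.} Let $\Psi$ be the digamma function. The increments $\log f(0,x+2)-\log f(0,x)$ are i.i.d., with mean $\Psi(a)-\Psi(b)=-2u\eps+O(\eps^2)$, variance $2\eps+O(\eps^2)$, and fourth moment $O(\eps^2)$. By Donsker's theorem, the rescaled walk $\log f(0,\cdot)$ converges in law to $B_X-uX$. It is independent of $\xi^\eps$.

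The theorem concerns measurable functions of $(\xi,B)$, so we are free to choose the probability space. By Skorokhod's representation theorem and the transfer theorem \cite[Theorems 4.30 and 6.10]{Kal02}, we may realize all the lattice models together with $(\xi,B)$ so that, almost surely, $f(0,\cdot)\to\phi(0,\cdot)$ locally uniformly and $\xi^\eps(\psi)\to\xi(\psi)$ for $\psi$ in a countable dense family. The variance bound extends the second convergence, in probability, to all $\psi$.

Proposition \ref{conv} now applies to $g_{A^*}$ and $g_\Dir$. Since $A$ is arbitrary, it shows in particular that all the Green's functions are nonnegative. By linearity,
\[
f(n,x)=2\eps\sum_yg_{A^*}(n,x;y)f(0,y).
\]
H\"older's inequality with \eqref{ratio} and \eqref{gbound} allows us to apply ($*$). Thus
\begin{equation}\label{fconv}
f(n,x)\to\phi(T,X)\quad\text{in probability whenever }(\eps^2n,\eps x)\to(T,X),\ T>0.
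\end{equation}

\medskip
\noindent\textit{Step 2: positivity and stationarity.} For even $n,m,x$, the ratio $f(n+m,x)/f(n,x)$ has the law of $f(m,x)/f(0,x)$. Combine this with \eqref{fconv}, the portmanteau theorem, and Lemma \ref{short} for $p=24$. For $S\ge0$ and $X\le L$ we obtain
\[
\PP\big(|\phi(S+\delta,X)-\phi(S,X)|>\delta^{1/8}\phi(S,X)\big)\le C\delta^3.
\]
The same argument gives this bound with $\phi(S,X+\delta)$ in place of $\phi(S+\delta,X)$.

The grid of mesh $2^{-k}$ in $[0,L]^2$ has $O(4^k)$ edges. By Borel--Cantelli there is a random $k_0\ge1$ with the following property. For $k\ge k_0$, one step forward in time or space on this grid leaves at least the fraction $1-2^{-k/8}$ of the value of $\phi$. Every dyadic point of $[0,L]^2$ is reached from the origin by a bounded number of forward steps of level $k_0$, followed by at most two forward steps of each higher level. Since $\phi(0,0)=1$ and $\prod_{k\ge1}(1-2^{-k/8})^2>0$, the function $\phi$ is bounded below by a positive constant on these points. Positivity follows by continuity. The law of $B^T$ is then given by \eqref{fconv} and Proposition \ref{burke}. This proves item (1).

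\medskip
\noindent\textit{Step 3: the dual noise.} We claim that $\hat\xi^\eps(\psi)\to\hat\xi(\psi)$ in probability. For small $\eps$, only sites with $x\ge1$ meet the support of $\psi$. At such sites write
\[
\log(2w)=\E\log(2w)+\eta+\chi,
\]
and decompose $\log(2\hat w)$ in the same way. With $\theta=2\eps^{-1}+1$, the centered variable $\chi$ has variance
\[
\Psi'(\theta)-\frac2{\theta-1}+\frac1{\theta-2}=O(\eps^2).
\]

Take logarithms in \eqref{ww}, multiply by $2\eps\psi_{n,x}$, and sum over $\hat{\mathbb L}$. The constant terms cancel, because $w$ and $\hat w$ have the same bulk law. The $\chi$ terms contribute variance $O(\eps)$ on each side, and the shift by one time step in $w$ is negligible. Writing $h=\log f$ and summing by parts, we get
\[
\hat\xi^\eps(\psi)=\xi^\eps(\psi)+2\eps^3\sum_{(n,x)\in\mathbb L}h(n,x)D(n,x)+o(1)\qquad\text{in }L^2,
\]
where
\[
D(n,x):=\frac{\psi_{n,x+1}+\psi_{n,x-1}-\psi_{n+1,x}-\psi_{n-1,x}}{\eps^2}=(\partial_X^2\psi)_{n,x}+O(\eps^2).
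\]

Let $x_n\in\{0,1\}$ have the parity of $n$, and split $h(n,x)$ as $[h(n,x)-h(n,x_n)]+h(n,x_n)$. By \eqref{ratio}, the bracket is bounded in $L^2$ on compact sets. By \eqref{fconv} and Step 2, it converges in probability to $\log\phi(T,X)-\log\phi(T,0)$. By ($*$) and the identity $\int\partial_X^2\psi\,dX=0$, its contribution tends to $\iint\log\phi\;\partial_X^2\psi$.

For the remaining part, the midpoint rule gives $2\eps\sum_xD(n,x)=O(\eps^2)$. In the notation of the proof of Proposition \ref{burke}, each increment of $n\mapsto h(n,x_n)$ equals $-\log(\eps U(1))$ or $-\log(\eps V(0))$. It therefore has $L^1$ norm $O(\eps^{1/2})$. So $\E|h(n,x_n)|\le C\eps^{-3/2}$ for the $O(\eps^{-2})$ relevant values of $n$, and the total contribution is $O(\eps^{1/2})$ in $L^1$. This proves the claim.

By Proposition \ref{burke}, $\hat w$ is an environment of type $A$, so $\hat\xi^\eps$ converges in law to a white noise. Hence $\hat\xi$ is a white noise. Suppose that $\psi_1,\dots,\psi_k$ are supported in $(0,T)\times(0,\infty)$, and that $n$ is even with $\eps^2n\to T$. For small $\eps$, the same proposition shows that $(\hat\xi^\eps(\psi_j))_j$ is independent of $f(n,\cdot)/f(n,0)$. Independence passes to the limit, and item (2) follows.

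\medskip
\noindent\textit{Step 4: the duality.} By Step 3, Proposition \ref{conv} applies to $\hat w$ and $\hat\xi$. Thus $\hat g_A\to\hat G_A$ and $\hat g_\Dir\to\hat G_\Dir$ in probability, on the same space.

Fix $T,X,Y>0$. Choose even $n,x$ and odd $y$ with $(\eps^2n,\eps x,\eps y)\to(T,X,Y)$. Apply Proposition \ref{darboux} with initial data $z(0,y')=f(0,y')1_{\{y'>y\}}$. We use case (D) when $(\bullet,\circ)=(\Dir,A)$ and case (R) when $(\bullet,\circ)=(A^*,\Dir)$. In both cases $\hat z(0,\cdot)=H(0,y)1_{\{\cdot\,=y\}}$, so
\[
\hat z(n,\cdot)=2\eps H(0,y)\,\hat g_\circ(n,\cdot\,;y).
\]
Dividing by $H(n,\cdot)$ and summing gives the exact identity
\begin{equation}\label{last}
\frac{z(n,x)}{f(n,x)}-\frac{z(n,0)}{f(n,0)}=\frac{H(0,y)}{f(n,0)}\cdot2\eps\sum_{\substack{0<x'<x\\x'\text{ odd}}}\hat g_\circ(n,x';y)\,\frac{f(n,0)}{H(n,x')}.
\end{equation}

On the left, $z(n,x)=2\eps\sum_{y'>y}g_\bullet(n,x;y')f(0,y')$. Arguing as for \eqref{fconv}, we see that the left side tends in probability to $\Omega_\bullet(T,X;Y)-\Omega_\bullet(T,0;Y)$.

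On the right, $H(0,y)/f(n,0)\to\phi(0,Y)/(2\phi(T,0))$. The quotient $f(n,0)/H(n,x')$ is a sum of two ratios of the form \eqref{ratio}, so it is bounded in $L^4$. It tends in probability to $2\phi(T,0)/\phi(T,X')$ as $\eps x'\to X'$. By \eqref{gbound}, H\"older's inequality, and ($*$), the right side of \eqref{last} tends to the right side of \eqref{dual}.

So \eqref{dual} holds almost surely for all rational $T,X,Y>0$. Both sides are continuous on $(0,\infty)\times\R_+^2$, by Proposition \ref{reg}(2) and Step 2. This proves item (3). \qed

\appendix
\section{A priori estimates for the heat kernels}

Fix $\tau>0$. Constants below depend only on $\tau$ and the boundary condition.

\begin{lem}
For $0<t\le\tau$ and $x,y\ge0$,
\begin{equation}\label{A1}
|P^\bullet_t(x,y)|\le C\hk_{2t}(x-y).
\end{equation}
Moreover, let $t,t'\le\tau$ and $d=|t-t'|^{1/2}+|x-x'|+|y-y'|$. Then
\begin{equation}\label{A2}
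|P^\bullet_t(x,y)-P^\bullet_{t'}(x',y')|\le Cd^{1/4}\big[t^{-1/8}\hk_{2t}(x-y)+(t')^{-1/8}\hk_{2t'}(x'-y')\big],
\end{equation}
where any term with a nonpositive time is read as zero.
\end{lem}

\begin{proof}
For $j\le2$ we have $|\partial^j\hk_t|\le Ct^{-j/2}\hk_{3t/2}$. For $x,y,z\ge0$ we have $(x+y+z)^2\ge(x-y)^2+z^2$. Inserting these facts in the formulas for $P^\bullet$ gives
\[
|P_t^\bullet|+t^{1/2}\big(|\partial_xP_t^\bullet|+|\partial_yP_t^\bullet|\big)+t|\partial_tP_t^\bullet|\le C\hk_{3t/2}(x-y),
\]
which implies \eqref{A1}.

For \eqref{A2}, assume $t\le t'$ and $t'>0$. If $d^2\ge t'/4$, apply \eqref{A1} to each term. Otherwise, integrate the derivative bounds along the segment joining the two points. On that segment the time lies in $[3t'/4,t']$ and the space variables move by at most $\sqrt{t'}$. The difference is therefore at most $Cd\,(t')^{-1/2}\hk_{2t'}(x'-y')$, which suffices.
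\end{proof}

Let $q_m(x,y)$ be the solution of \eqref{rec} with the weights replaced by their means and with $q_0(x,y)=1_{\{x=y\}}$. The mean weight is $\frac12$ in the bulk. At the wall it is $\gamma=(1+A\eps)^{-1}$ for type $A$, and $\gamma=0$ for the Dirichlet version, in which case we take $y\ge1$. The kernels $q_m$ are nonnegative and form a semigroup. Put $Q_m=q_m/(2\eps)$.

\begin{lem}\label{disc}
For $1\le m\le\tau\eps^{-2}$ and small $\eps$,
\[
Q_m(x,y)\le C(\eps^2m)^{-1/2}e^{-(x-y)^2/(Cm)}.
\]
If $(\eps^2m,\eps x,\eps y)\to(t,X,Y)$ with $t,Y>0$ and $m+x+y$ even, then $Q_m(x,y)\to P^\bullet_t(X,Y)$.
\end{lem}

\begin{proof}
We use the method of images, as in \cite[Section 3]{Par22}. Let $\pi_m$ be the transition function of simple random walk on $\Z$, and let $\rho=2\gamma-1$. For $x\in\Z$ define
\[
\Theta_m(x)=\pi_m(x-y)+\rho\,\pi_m(x+y)-(1-\rho^2)\sum_{j\ge1}\rho^{j-1}\pi_m(x+y+2j).
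\]
This function solves the lattice heat equation on $\Z$. Comparing the coefficients of $\pi_m(y-1+2j)$ for $j\ge0$ shows that $\Theta_m(-1)=\rho\,\Theta_m(1)$. Hence $\Theta_{m+1}(0)=\gamma\Theta_m(1)$. Checking the initial values, we conclude that for $x\ge0$,
\[
q_m(x,y)=\Theta_m(x)\quad\text{if }y\ge1,\qquad q_m(x,0)=\Theta_m(x)/(1+\rho).
\]

In the Dirichlet case $\rho=-1$ and the series is absent. In the Robin case $1-\rho^2=4A\eps+O(\eps^2)$ and $\log\rho=-2A\eps+O(\eps^2)$. The standard bound $\pi_m(x)\le Cm^{-1/2}e^{-x^2/(Cm)}$ now gives the stated estimate, because $\eps\sum_je^{C\eps j-j^2/(Cm)}$ is bounded for $m\le\tau\eps^{-2}$. The limit follows from the local central limit theorem and dominated convergence, the series being a Riemann sum in $z=2\eps j$.
\end{proof}

\end{document}
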